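\documentclass{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,hyperref}

\newtheorem{observation}{Observation}
\newcommand{\Ot}{\tilde O}
\newcommand{\chain}{\mathtt{chain}}
\newcommand{\pos}{\mathtt{pos}}
\newcommand{\len}{\mathtt{len}}
\newcommand{\gain}{\mathtt{gain}}
\newcommand{\Solve}{\mathsf{Solve}}

\begin{document}

\title{Co-Linear Chaining on DAGs Below the Width Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
\emph{Co-linear chaining} assembles short matches between a read and a reference, called \emph{anchors}, into an alignment. Kuosmanen et al.\ (RECOMB 2018) extended it to references that are directed acyclic graphs (DAGs) of width $k$, at the price of a factor $k$ in the time spent on each anchor. Later work has sped up the preprocessing of the graph, but has left this factor in place.

We lower the factor by a polynomial amount, for exact chaining on every DAG. Given a DAG $(V,E)$ of width $k$ and any number of reads with $N$ anchors in total, we find all optimal chains, with high probability, in time $|E|^{1+o(1)}+\Ot(k^{1.9965}|V|+k^{0.9965}N)$. The same holds for a class of dynamic programs that includes the longest common subsequence problem. The algorithm uses the monotonicity of reachability along a chain to turn an arbitrary set of anchors into dense instances of the recent thin matrix product theorem of Alman and Vassilevska Williams.

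We also show where the factor $k$ has to stay. Under standard hypotheses it is needed when reads are answered one at a time, and when the graph is sparse and has $O(|V|)$ anchors. For the latter case we give a $(1-\varepsilon)$-approximation in time $\Ot((|E|+N)\sqrt{N/\varepsilon})$, whatever the width.
\end{abstract}

\section{Introduction}

The \emph{width} $k$ of a DAG $G=(V,E)$ is the least number of paths that together visit every node. Equivalently, it is the least number of \emph{chains} that partition $V$, where a chain is a sequence of nodes each of which reaches the next. Kuosmanen et al.~\cite{KPGCTM18,MTKPGC19} showed that many sparse dynamic programs on sequences carry over to DAGs if one keeps a search tree for each of $k$ covering paths. Their main application is co-linear chaining (CLC). Here one is given $N$ anchors, each pairing an interval of a read with a path of $G$, and must select anchors that are ordered consistently in both and cover as much of the read as possible. On sequences this takes $O(N\log N)$ time~\cite{Abo07}. On DAGs their bound is $O(k|E|\log|V|+kN\log N)$.

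The first term of this bound has been improved several times. A minimum path cover can now be found in $O(k^2|V|+|E|)$ time, during which $E$ can be pruned to $O(k|V|)$ edges~\cite{CCMRT22}. A minimum chain partition can be found in $|E|^{1+o(1)}$ time~\cite{Cac23,CKLPPS22}. The second term is the one that grows with the amount of sequencing data. It reappears in the aligner of Ma et al.~\cite{MCSMT23} and in the variants with gap costs~\cite{CJ23} and with maximal exact matches~\cite{RCM23}, since each anchor has to consult all $k$ search trees. To our knowledge, no algorithm spending $k^{1-\Omega(1)}$ time per anchor was known, even with $k^{O(1)}|V|$ additional time for the graph.

In this paper we give such an algorithm. Let $\delta=0.0035$. We solve CLC exactly, for any number of reads with $N$ anchors in total, in time
\[
|E|^{1+o(1)}+\Ot\bigl(k^{2-\delta}|V|+k^{1-\delta}N\bigr).
\]
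Both terms that depend on $k$ are polynomially smaller than in the bound $O(|E|+k^2|V|+kN\log N)$ that follows from earlier work. For sparse graphs we also obtain the bound
\[
\Ot\bigl(k|E|+kN/g^{\delta}\bigr),\qquad g=\min\{k,\lceil N/|V|\rceil\}.
\]
Thus the time per anchor drops as soon as there are many anchors per node, as happens when a large set of reads is mapped to one graph. Both bounds come from a general framework, which we also apply to the longest common subsequence (LCS) problem.

Two features of this result look like restrictions: the reads are processed together, and nothing is gained when $|E|$ and $N$ are both $O(|V|)$. We show in the Appendix that, under standard hypotheses, neither can be avoided. The second obstacle concerns exact solutions. We give a simple $(1-\varepsilon)$-approximation that takes $\Ot(|V|^{3/2})$ time on such inputs for fixed $\varepsilon$, whereas exact chaining needs essentially quadratic time when the width is large.

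We also show that computing the chaining table with $k^{1-\Omega(1)}$ time per anchor requires beating the naive algorithm for certain $(\min,+)$-products. The cubic barrier for $(\min,+)$-products fell only recently, through a theorem of Alman and Vassilevska Williams~\cite{AVW26} on single entries of thin matrix products. We use that theorem as a black box. It applies to dense blocks of rows and columns, while anchors may be scattered arbitrarily over a graph much larger than $k$. Our task is to find dense blocks.

The closest earlier argument is the reduction of Chan, Vassilevska Williams and Xu~\cite{CVX22} from real $(\min,+)$-products to triangle counting, which is also used in~\cite{AVW26}. It repeatedly improves a candidate minimum by a random better one, and it separates the row from the column by Fredman's trick~\cite{Fre76} of moving terms across an inequality. We keep the random improvement. Reachability in a DAG has no additive structure, so Fredman's trick is not available. Our main observation is that monotonicity along chains gives the same separation, provided that the work is grouped by the \emph{node} that is the current candidate.

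\paragraph{Notation.}
We write $[i..j]$ for $\{i,\dots,j\}$. We number the nodes so that $V=[1..|V|]$ is a topological order, and assume $|E|\ge|V|-1$. A node \emph{reaches} itself and every node to which it has a path. Given a partition of $V$ into chains $P_1,\dots,P_k$, node $v$ is the $\pos(v)$-th node of chain number $\chain(v)$. Let $F[u,j]$ be the smallest position of a node of $P_j$ that $u$ reaches, or $\infty$ if there is none. This is the index of Jagadish~\cite{Jag90}, and the mirror image of the table $\mathtt{last2reach}$ of~\cite{KPGCTM18}. Node $u$ reaches $v$ if and only if $F[u,\chain(v)]\le\pos(v)$.

We work on a word RAM and denote the input size by $n$. The notation $\Ot$ hides factors polylogarithmic in $n$. \emph{With high probability} (w.h.p.) means with probability at least $1-n^{-c}$, for any chosen constant $c$. Randomized subroutines are called polynomially many times, with fresh random bits, so a union bound covers all calls. Throughout, $\delta=0.063/18=0.0035$.

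\section{The monotone minima algorithm}

The only property of $F$ needed in this section is the following.

\begin{observation}\label{obs:mono}
If $u$ comes before $u'$ on a chain, then $F[u,j]\le F[u',j]$ for every $j$.
\end{observation}
\begin{proof}
Node $u$ reaches every node that $u'$ reaches. \qed
\end{proof}

\begin{problem}[Monotone minima]\label{prob:minima}
We are given a set $U\subseteq V$, access to the rows $F[u,\cdot]$ for $u\in U$, non-empty sets $A_1,\dots,A_q\subseteq U$, and a list of \emph{requests} $(r,j)\in[1..q]\times[1..k]$. For each request, compute $\min_{u\in A_r}F[u,j]$. The \emph{size} $S$ of the instance is $\sum_r|A_r|$ plus the number of requests.
\end{problem}

By Observation~\ref{obs:mono} we may keep in each $A_r$ only its first node on each chain, and we do so from now on. A request can then be answered in $O(k)$ time. To do better we use the following result.

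\begin{theorem}[{\cite[Theorem 3]{AVW26}}]\label{thm:thin}
Let $g\ge D^{18}$, and let $X\in\mathbb Z^{g\times D}$ and $Y\in\mathbb Z^{D\times g}$ have entries of absolute value $g^{O(1)}$. After deterministic preprocessing in $O(g^2/D^{0.063})$ time, any entry of $XY$ can be computed in $O(D^{0.437})$ time.
\end{theorem}

Fix an integer $g\in[1..k]$ and put
\[
\beta=\lceil\log_2(|V|+2)\rceil,\qquad D=\lfloor g^{1/18}\rfloor,\qquad b=\bigl\lfloor\sqrt{D/2}\,/\,\beta\bigr\rfloor .
\]
If $b=0$, then $g$ is polylogarithmic, and the direct $O(kS)$ algorithm already meets the bound of Theorem~\ref{thm:minima} below. So assume $b\ge1$. Divide the chains into $\lceil k/b\rceil$ \emph{bands} of at most $b$ chains, and give the chains of each band distinct numbers $\iota(i)\in[1..b]$. We will answer a request by finding the minimum in each band separately.

Fix a band $\Gamma$, and let $A_r^\Gamma$ be the set of nodes of $A_r$ on its chains. For a node $a\in A_r^\Gamma$, called the \emph{pivot}, let
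\[
W(r,a,j)=\{u\in A_r^\Gamma : F[u,j]<F[a,j]\}.
\]
The pivot attains the minimum in the band exactly when this set is empty. The next lemma describes the set by one object that depends only on $r$ and another that depends only on $(a,j)$.

\begin{lemma}\label{lem:separate}
There are sets $X_r$ and $Y_{a,j}$, each consisting of at most $b\beta$ pairs and computable in $\Ot(b)$ time, with the following property. The intersection $X_r\cap Y_{a,j}$ has exactly one pair with first component $\chain(u)$ for each $u\in W(r,a,j)$, and no other pairs.
\end{lemma}
\begin{proof}
For $i\in\Gamma$, let $\tau(a,j,i)$ be the smallest position of a node $u\in U\cap P_i$ with $F[u,j]\ge F[a,j]$, or $|V|+1$ if there is none. By Observation~\ref{obs:mono}, it can be found by binary search once $U$ has been sorted by chain and position. By the same observation, every $u\in U\cap P_i$ satisfies
\begin{equation}\label{eq:invert}
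F[u,j]<F[a,j]\iff \pos(u)<\tau(a,j,i).
\end{equation}
Write both numbers on the right with $\beta$ bits. One such number is smaller than another if and only if there is a bit string $p$ such that $p0$ is a prefix of the first and $p1$ is a prefix of the second. This string is then unique. Hence we can take
\begin{align*}
X_r&=\{(\chain(u),p): u\in A_r^\Gamma,\ p0\text{ is a prefix of }\pos(u)\},\\
Y_{a,j}&=\{(i,p): i\in\Gamma,\ p1\text{ is a prefix of }\tau(a,j,i)\}.
\end{align*}
The property follows from~(\ref{eq:invert}), since $A_r$ has at most one node on each chain. \qed
\end{proof}

We extract an element of the intersection by subsampling, as in witness finding for Boolean matrix products~\cite{Sei95}. An \emph{experiment of level $h$} makes two independent choices. It puts each $i\in\Gamma$ into a set $J$ independently with probability $2^{-h}$. It also draws a function $f$ from pairs $(i,p)$ to $[1..D]$ from a universal family~\cite{CW79}, so that two distinct pairs collide with probability at most $1/D$. With $e_1,\dots,e_D$ the unit vectors, the experiment defines
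\[
x_r=\sum_{(i,p)\in X_r,\ i\in J}\iota(i)\,e_{f(i,p)},\qquad
y_{a,j}=\sum_{(i,p)\in Y_{a,j}}e_{f(i,p)} .
\]
All entries of these vectors lie in $[0..D]$. For each band we draw $\Theta(\log n)$ independent experiments of every level $h\in[1..\lceil\log_2 b\rceil+1]$.

\begin{lemma}\label{lem:halve}
W.h.p., the following holds for all $r$, $a\in A_r^\Gamma$ and $j$ with $W(r,a,j)\ne\emptyset$. Some experiment has $\langle x_r,y_{a,j}\rangle=\iota(\chain(u))$ for a node $u\in W(r,a,j)$ with $|W(r,u,j)|<|W(r,a,j)|/2$.
\end{lemma}
\begin{proof}
Let $W=W(r,a,j)$ and $w=|W|$. Sort $W$ by $F[\cdot,j]$ and call its first $\lceil w/2\rceil$ nodes \emph{good}. A good node $u$ has $|W(r,u,j)|\le\lceil w/2\rceil-1<w/2$.

Take $h=\lceil\log_2(2w)\rceil$, so that $1/4<w2^{-h}\le1/2$. Consider the event that exactly one node of $W$ has its chain in $J$, and that this node is good. Its probability is at least
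\[
\frac w2\,2^{-h}\,(1-2^{-h})^{w-1}\ \ge\ \frac18\cdot\frac12 .
\]
Independently, with probability at least $1-(b\beta)^2/D\ge1/2$, no pair of $X_r$ collides with a different pair of $Y_{a,j}$. In that case Lemma~\ref{lem:separate} gives
\[
\langle x_r,y_{a,j}\rangle=\sum_{u\in W,\ \chain(u)\in J}\iota(\chain(u)).
\]
So each experiment of level $h$ succeeds with probability at least $1/32$. There are at most $Sk$ triples $(r,a,j)$ over all bands, and a union bound finishes the proof. \qed
\end{proof}

\begin{theorem}\label{thm:minima}
For every $g\in[1..k]$, Problem~\ref{prob:minima} can be solved w.h.p.\ in time $\Ot\bigl(k(S+g|U|)/g^{\delta}\bigr)$.
\end{theorem}
\begin{proof}
\emph{Preprocessing.} For each $a\in U$ let $Q_a=\{r:a\in A_r\}$, and split $Q_a$ into $\lceil|Q_a|/g\rceil$ \emph{bundles} of at most $g$ indices. Split the columns $[1..k]$ into $\lceil k/g\rceil$ \emph{slabs} of at most $g$ columns.

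Take a node $a$, a bundle of $Q_a$, a slab, and an experiment of the band containing $a$. Form the matrix whose rows are the vectors $x_r$ for $r$ in the bundle, and the matrix whose columns are the vectors $y_{a,j}$ for $j$ in the slab. Pad them with zeros to sizes $g\times D$ and $D\times g$, and preprocess them by Theorem~\ref{thm:thin}. Do this for all such choices, recording the bundle and row of every pair $(r,a)$. Afterwards, any $\langle x_r,y_{a,j}\rangle$ with $a\in A_r$ is available in $\Ot(D^{0.437})$ time.

Writing down one pair of matrices takes $\Ot(gD)$ time, so preparing it takes $\Ot(g^2/D^{0.063})=\Ot(g^{2-\delta})$ time in all. Since $\sum_a|Q_a|\le S$, there are at most $S/g+|U|$ bundles. There are at most $2k/g$ slabs, and each band has $\Ot(1)$ experiments. The total is
\[
\Ot\Bigl(\bigl(S/g+|U|\bigr)\cdot\frac kg\cdot g^{2-\delta}\Bigr)=\Ot\bigl(k(S+g|U|)/g^{\delta}\bigr).
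\]

\emph{Requests.} Consider a request $(r,j)$ and a band $\Gamma$ with $A_r^\Gamma\neq\emptyset$. Start from any pivot $a\in A_r^\Gamma$, and evaluate $\langle x_r,y_{a,j}\rangle$ in all experiments. Each result that equals $\iota(\chain(u))$ for some $u\in A_r^\Gamma$ makes $u$ a candidate, and we look up $F[u,j]$. If the best candidate has a smaller value than $a$, it becomes the pivot and we repeat. Otherwise we stop.

Suppose the event of Lemma~\ref{lem:halve} holds. It concerns all pivots at once, so it does not matter that they are chosen adaptively. Every round with $W(r,a,j)\ne\emptyset$ then at least halves this set. Hence the search stops after $O(1+\log b)$ rounds, at a node attaining the minimum in the band. We impose this limit on the number of rounds in any case.

One request therefore costs $\Ot\bigl((k/b)D^{0.437}\bigr)$ over all bands. As $b=\Omega(\sqrt D/\beta)$, this is $\Ot(k/D^{0.063})=\Ot(k/g^\delta)$. \qed
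\end{proof}

Theorem~\ref{thm:minima} reads only the rows of $U$, so it can also be used to build $F$.

\begin{lemma}\label{lem:table}
Given a partition of $G$ into $k$ chains, $F$ can be computed in $O(k|E|)$ time, and also w.h.p.\ in $\Ot(|E|+k^{2-\delta}|V|)$ time.
\end{lemma}
\begin{proof}
Initialize $F[v,\chain(v)]=\pos(v)$ and all other entries to $\infty$. The correct row of $v$ is the entrywise minimum of this initial row and the correct rows of the out-neighbors of $v$. Evaluating this in reverse topological order gives the first bound, as in~\cite{KPGCTM18}.

For the second bound, recurse on an interval $I$ of the topological order, with left half $I_1$ and right half $I_2$. First recurse on $I_2$. Next, for $v\in I_1$, let $A_v$ contain the first out-neighbor of $v$ in $I_2$ on each chain. Apply Theorem~\ref{thm:minima} with $U=I_2$, $g=k$, and all requests $(v,j)$ with $A_v\ne\emptyset$. Lower $F[v,j]$ to the answer whenever the answer is smaller. Finally recurse on $I_1$.

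By induction, when the call on $I$ starts, its rows account for all out-neighbors to the right of $I$, and when it ends they are correct. In particular the rows of $U$ are correct when they are used. The instance has size at most $2k|I|$, so each of the $O(\log|V|)$ recursion levels costs $\Ot(|E|+k^{2-\delta}|V|)$. \qed
\end{proof}

\section{The dynamic programming framework}

The algorithms of~\cite{KPGCTM18} insert key--value pairs at nodes and ask for range maxima over the pairs inserted at preceding nodes. In all of them, only the values depend on earlier answers. We isolate this pattern.

\begin{problem}[Range maximum DP on a DAG]\label{prob:dp}
We are given $G$ and a total of $N$ \emph{entries} and \emph{queries}. An entry has a node and a key. A query has a node and an interval of keys. The \emph{answer} to a query at $v$ is the largest value of an entry whose key lies in the interval and whose node has a non-empty path to $v$, or $-\infty$ if there is no such entry. The \emph{value} of an entry at $u$ is computed in constant time from the answers to $O(1)$ specified queries at nodes $v\le u$. Find all values and all answers, with an entry attaining each finite answer.
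\end{problem}

Several search trees, or several independent inputs on one graph, fit into a single instance if they are given disjoint ranges of keys. We reduce Problem~\ref{prob:dp} to Problem~\ref{prob:minima} by multidimensional divide and conquer~\cite{Ben80}, starting with the case in which the values are known.

\begin{lemma}\label{lem:static}
Suppose that $F$ is available, that all entries lie in a set $U\subseteq V$ and have known values, and that all queries lie outside $U$. If there are $N'$ entries and queries, then for every $g\in[1..k]$ the queries can be answered w.h.p.\ in time $\Ot(k(N'+g|U|)/g^\delta)$.
\end{lemma}
\begin{proof}
First we remove the keys. Build a balanced binary tree over the entries sorted by key. The interval of each query selects $O(\log N')$ disjoint subtrees. For each subtree form a pair $(A,B)$, where $A$ holds its entries and $B$ holds the queries that selected it. The pairs have total size $\Ot(N')$. It suffices to find, for each pair and each query of $B$, a most valuable entry of $A$ whose node reaches the node of the query.

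Next we remove the values, by a binary search run on all pairs simultaneously. In one round, every pair $(A,B)$ with $|A|\ge2$ splits $A$ into its more valuable half $A^+$ and the rest $A^-$. Let $B^+$ be the set of queries of $B$ whose node is reached from some entry of $A^+$. We replace $(A,B)$ by $(A^+,B^+)$ and $(A^-,B\setminus B^+)$. Each query stays with a most valuable entry that reaches it, if there is one, and the total size does not grow. After $O(\log N')$ rounds each $A$ has one entry, and a lookup in $F$ settles each query.

It remains to find the sets $B^+$. Some entry of $A^+$ reaches a node $v$ if and only if
\[
\min\{F[u,\chain(v)]:u\text{ is the node of an entry of }A^+\}\le\pos(v).
\]
So one round, for all pairs together, is one instance of Problem~\ref{prob:minima} of size $\Ot(N')$, and Theorem~\ref{thm:minima} applies. \qed
\end{proof}

\begin{theorem}\label{thm:framework}
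Let $G$ have width $k$. W.h.p., Problem~\ref{prob:dp} can be solved within each of the following time bounds:
\begin{enumerate}
\item[(i)] $|E|^{1+o(1)}+\Ot(k^{2-\delta}|V|+k^{1-\delta}N)$;
\item[(ii)] $\Ot(k|E|+kN/g^{\delta})$, where $g=\min\{k,\lceil N/|V|\rceil\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Suppose first that a partition into $k$ chains and its table $F$ are available, and fix $g\in[1..k]$. Give every query the provisional answer $-\infty$ and call $\Solve([1..|V|])$, where $\Solve(I)$ does the following.
\begin{itemize}
\item If $I=\{u\}$, compute the values of the entries at $u$.
\item Otherwise split $I$ into a left half $I_1$ and a right half $I_2$, and call $\Solve(I_1)$. Apply Lemma~\ref{lem:static} with $U=I_1$ to the entries in $I_1$ and the queries in $I_2$, keeping for each query the better of the old and the new answer. Then call $\Solve(I_2)$.
\end{itemize}
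A non-empty path from $u$ to $v$ implies $u<v$. Such nodes are separated by exactly one call, whose middle step runs after the leaf $\{u\}$ and before the leaf $\{v\}$. By induction on $v$, when the leaf $\{v\}$ is reached, all queries at nodes up to $v$ have their correct answers. Hence the values computed at $v$ are correct.

The intervals on one recursion level are disjoint. The total time is therefore
\begin{equation}\label{eq:total}
\Ot\bigl(k(N+g|V|)/g^\delta\bigr).
\end{equation}

For (i), compute a minimum chain partition w.h.p.\ in $|E|^{1+o(1)}$ time~\cite{Cac23,CKLPPS22}, use the second bound of Lemma~\ref{lem:table}, and put $g=k$ in~(\ref{eq:total}). For (ii), compute a minimum path cover in $O(k|E|\log|V|)$ time~\cite{KPGCTM18} and keep each node on just one of its paths. Then use the first bound of Lemma~\ref{lem:table}. The stated $g$ satisfies $g|V|\le N+|V|$, so~(\ref{eq:total}) is within the claimed bound. \qed
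\end{proof}

\section{The LCS problem}

Let each node $v$ carry a label $\ell(v)$ from an ordered alphabet, and let $R$ be a sequence. We seek a longest sequence that is a subsequence both of $R$ and of the label of some path. Let $M=\{(v,j):\ell(v)=R[j]\}$, which can be listed in $\Ot(|V|+|R|+|M|)$ time by sorting. In~\cite{KPGCTM18} each element of $M$ costs $O(k\log\log|R|)$ time.

For each $(v,j)\in M$, place at $v$ a query with interval $[1..j-1]$. Also place at $v$ an entry with key $j$ and value $1+\max\{0,z\}$, where $z$ is the answer to this query. By induction on $j$, this value is the length of a longest common subsequence that ends by matching $v$ with $R[j]$. The maximizing entries give the traceback, and Theorem~\ref{thm:framework} yields the following.

\begin{corollary}
An LCS of a sequence $R$ and a labeled DAG of width $k$ can be found w.h.p.\ in time $|E|^{1+o(1)}+\Ot(|R|+k^{2-\delta}|V|+k^{1-\delta}|M|)$.
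\end{corollary}

\section{Co-linear chaining}

An anchor $x$ consists of a read, an interval $[x.c..x.d]$ of that read, and a path of $G$. We only need the first node $x.s$ and the last node $x.e$ of the path. Let $\len(x)=x.d-x.c+1$. Write $x'\prec x$ if the two anchors belong to the same read, $x'.d<x.d$, and there is a non-empty path from $x'.e$ to $x.s$. This relation is transitive.

\begin{problem}[CLC between reads and a DAG]\label{prob:clc}
We are given a DAG $G$ and a set of reads with $N$ anchors in total. For each read, find an \emph{anchor chain} $x_1\prec\dots\prec x_p$ that maximizes the \emph{coverage} $|\bigcup_i[x_i.c..x_i.d]|$.
\end{problem}

For one read this is the overlap-limited problem of~\cite{KPGCTM18}. Overlapping paths are treated after Theorem~\ref{thm:clc}.

\subsection{Exact chaining}

We use the recurrence of~\cite{Abo07,KPGCTM18}, and include its short justification. Let $\gain(x',x)=\min\{\len(x),\,x.d-x'.d\}$. The \emph{score} of an anchor chain is $\len(x_1)+\sum_{i\ge2}\gain(x_{i-1},x_i)$.

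\begin{lemma}\label{lem:score}
The score of an anchor chain is at most its coverage, and some anchor chain of maximum coverage has score equal to its coverage.
\end{lemma}
\begin{proof}
The term $\gain(x_{i-1},x_i)$ counts the positions of $x_i$ to the right of $x_{i-1}.d$. The score thus counts covered positions, each at most once.

Now take an optimal anchor chain with the fewest anchors. No interval in it is contained in a later one, because by transitivity that anchor could be deleted. So the left ends increase. Every position of $x_i$ up to $x_{i-1}.d$ then lies in $x_{i-1}$, and every covered position is counted. \qed
\end{proof}

\begin{theorem}\label{thm:clc}
On a DAG of width $k$, Problem~\ref{prob:clc} can be solved w.h.p.\ in time
\[
|E|^{1+o(1)}+\Ot(k^{1.9965}|V|+k^{0.9965}N),
\]
and also in time $\Ot(k|E|+kN/g^{0.0035})$, where $g=\min\{k,\lceil N/|V|\rceil\}$.
\end{theorem}
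\begin{proof}
Let $C[x]$ be the best score of an anchor chain ending in $x$. Splitting the predecessors $x'\prec x$ according to whether $x'.d<x.c$, we get
\[
C[x]=\max\Bigl\{\len(x),\ \ \len(x)+\max_{\substack{x'\prec x\\ x'.d<x.c}}C[x'],\ \ x.d+\max_{\substack{x'\prec x\\ x.c\le x'.d<x.d}}\bigl(C[x']-x'.d\bigr)\Bigr\}.
\]
Order keys lexicographically. For an anchor $x$ of read $r$, place two entries at $x.e$. One has key $(r,1,x.d)$ and value $C[x]$, and the other has key $(r,2,x.d)$ and value $C[x]-x.d$. Place two queries at $x.s$. One ranges over the keys $(r,1,z)$ with $z<x.c$, and the other over the keys $(r,2,z)$ with $x.c\le z<x.d$.

The answers to these queries are the two inner maxima of the recurrence, and $x.s\le x.e$. So this is an instance of Problem~\ref{prob:dp} of size $4N$, and Theorem~\ref{thm:framework} gives both bounds. For each read we trace back from its largest $C[x]$. The result is optimal by Lemma~\ref{lem:score}. \qed
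\end{proof}

The general problem of~\cite{KPGCTM18} also lets $x'$ precede $x$ when a suffix of the path of $x'$ is a proper prefix of the path of $x$. The enlarged relation is still transitive, so Lemma~\ref{lem:score} applies to it. As shown there, the overlapping pairs can be listed in time linear in their number and the total length of the paths. In such a pair $x'.e<x.e$, so $C[x']$ is known when $\Solve$ reaches the leaf $\{x.e\}$, and the pair can be tried at that moment. Theorem~\ref{thm:clc} therefore extends to overlaps at this additive cost.

\subsection{Approximate chaining without the width}

Theorem~\ref{thm:clc} gains nothing when $|E|$ and $N$ are $O(|V|)$. For wide graphs, approximation helps in this case. We adapt the periodic rounding that Gopalan et al.~\cite{GJKK07} used for increasing subsequences in streams.

\begin{theorem}\label{thm:approx}
For one read with $N$ anchors on any DAG, and any $\varepsilon\in(0,1)$, an anchor chain with at least $1-\varepsilon$ times the optimal coverage can be found deterministically in $\Ot((|E|+N)\sqrt{N/\varepsilon})$ time.
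\end{theorem}
\begin{proof}
Let $B=\lceil\sqrt{N/\varepsilon}\rceil$. Sort the anchors by $x.s$ and cut the list into blocks of $B$ anchors, the last possibly shorter. The first nodes of a block span an interval of the topological order, and no edge lies inside two of these intervals. We decide $x'\prec x$ for all pairs in a block by one graph search per anchor, confined to the interval of the block. With sorted adjacency lists this takes $O((|E|+N)B)$ time in total.

The optimum $\mathrm{OPT}$ lies between $\mu=\max_x\len(x)$ and $N\mu$. By trying $O(\log N)$ values and keeping the best result, we may assume that we know $\lambda$ with $\lambda\le\mathrm{OPT}<2\lambda$. Put $\Delta=\varepsilon\lambda B/N$ and $H=\lceil2\lambda/\Delta\rceil=O(B)$.

We sweep the nodes in topological order and compute a value $\tilde C[x]$ for each anchor. For $h\in[0..H]$, consider the anchors $x'$ with $\tilde C[x']\ge h\Delta$ and a non-empty path from $x'.e$ to $v$. Let $\mathtt{best}[v,h]$ be one of them with smallest $x'.d$, if any exists. It is found among the entries $\mathtt{best}[u,h]$ and the anchors ending at $u$, over the in-neighbors $u$ of $v$. Merging these once per node $u$, we spend $O((|E|+N)H)$ time on all such entries.

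For an anchor $x$ with $x.s=v$, let $\tilde C[x]$ be the maximum of $\len(x)$ and of $\tilde C[x']+\gain(x',x)$. Here $x'\prec x$ ranges over the block of $x$ and over the anchors $\mathtt{best}[v,\cdot]$. This takes $O(B)$ time. Every $\tilde C[x]$ is the score of an actual anchor chain, and so is at most $\mathrm{OPT}$.

Let $x_1\prec\dots\prec x_p$ have score $\mathrm{OPT}$. If $x_{i-1}$ and $x_i$ share a block, then $\tilde C[x_i]\ge\tilde C[x_{i-1}]+\gain(x_{i-1},x_i)$. Otherwise let $h=\lfloor\tilde C[x_{i-1}]/\Delta\rfloor\le H$ and $x'=\mathtt{best}[x_i.s,h]$. Then $x'.d\le x_{i-1}.d$, so $x'\prec x_i$ and $\gain(x',x_i)\ge\gain(x_{i-1},x_i)$. Also $\tilde C[x']>\tilde C[x_{i-1}]-\Delta$, so the same inequality holds up to a loss of $\Delta$.

The nodes $x_i.s$ increase, so the block changes fewer than $N/B$ times. Hence $\tilde C[x_p]\ge\mathrm{OPT}-\Delta N/B\ge(1-\varepsilon)\mathrm{OPT}$. \qed
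\end{proof}

\section{Discussion}

Theorem~\ref{thm:clc} shows that a factor $k$ per anchor is not inherent in exact chaining on DAGs. It is an asymptotic result. The exponent $\delta$ is very small, the logarithmic factors outweigh the gain unless $k$ is large, and we have not implemented the algorithm. The value of $\delta$ comes only from Theorem~\ref{thm:thin}. We have not tried to optimize it using later work on thin products~\cite{Maj26}. By Proposition~\ref{prop:minplus}, a much larger value would give correspondingly faster rectangular $(\min,+)$-products.

Two questions remain open. The first is whether chaining with gap costs~\cite{CJ23} admits a similar improvement; our reduction to plain reachability does not handle costs that depend on distances in the graph. The second is whether Theorem~\ref{thm:approx} can be improved to almost linear time.

\appendix

\section{Three limits on the dependence on the width}

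In all three reductions, an anchor pairs a single node with a single position of a read.

\subsection{Reads answered one at a time}

The Online Matrix--Vector (OMv) conjecture has the following consequence~\cite{HKNS15}. Even after polynomial-time preprocessing of a Boolean $m\times m$ matrix $Z$, one cannot compute the Boolean products $u^{\top}Zv$ for $m$ pairs $(u,v)$, arriving online, in total time $O(m^{3-\varepsilon})$ for any $\varepsilon>0$.

\begin{proposition}
Under the OMv conjecture, there is no $\varepsilon>0$ for which, after polynomial-time preprocessing of $G$, each read with $N$ anchors can be chained on arrival in $\Ot(k^{1-\varepsilon}N)$ time.
\end{proposition}
\begin{proof}
Take $m$ left nodes and $m$ right nodes, with an edge from left node $i$ to right node $j$ whenever $Z_{ij}=1$. The width is at most $2m$. For a pair $(u,v)$, use a read of length two. Anchor its first position to the left nodes selected by $u$, and its second position to the right nodes selected by $v$. The optimal coverage is $2$ if and only if $u^\top Zv=1$. Since $N\le2m$, each pair would take $\Ot(m^{2-\varepsilon})$ time. \qed
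\end{proof}

\subsection{Sparse graphs with few anchors}

The cycle hypothesis of~\cite{AHRVW19} states that for every $\varepsilon>0$ there is a constant $p$ such that no algorithm, even a randomized one, detects a $p$-cycle in a directed graph with $m$ edges in $O(m^{2-\varepsilon})$ time.

\begin{proposition}
Under this hypothesis, there is no $\varepsilon>0$ for which CLC for one read can be solved in $\Ot(k^{1-\varepsilon}(|E|+N))$ time. This holds even when $|E|$ and $N$ are $O(|V|)$.
\end{proposition}
\begin{proof}
Discard isolated nodes. Following~\cite{AYZ95}, color the nodes randomly with $0,\dots,p-1$, and keep only the edges from a color $i$ to color $i+1\bmod p$. A fixed $p$-cycle survives with probability at least $p^{-p}$, so a constant number of repetitions suffices. Number the nodes of color $0$ by $r\in[1..q]$. Split each of them into a node $s_r$ with its out-edges and a node $t_r$ with its in-edges. The result is a DAG in which $s_r$ reaches $t_r$ exactly when a surviving $p$-cycle passes through $r$.

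Add two paths $\alpha_1,\dots,\alpha_q$ and $\omega_1,\dots,\omega_q$, and the edges $(\alpha_r,s_{r+1})$ and $(t_r,\omega_{r+1})$ for $r<q$. Take a read of length $4q$. Anchor $\omega_r,s_r,t_r,\alpha_r$, in this order, to the positions $4r-3,\dots,4r$. Among these four nodes, the only way for one to reach a later one in the list is for $s_r$ to reach $t_r$.

If no $s_r$ reaches $t_r$, an anchor chain thus uses at most one anchor for each $r$, and covers at most $q$ positions. If $s_r$ reaches $t_r$, then $\alpha_1,\dots,\alpha_{r-1},s_r,t_r,\omega_{r+1},\dots,\omega_q$ covers $q+1$ positions. Finally, attach a path of $m$ nodes without anchors, so that $|V|=\Theta(m)$. As $k$, $|E|$ and $N$ are $O(m)$, the assumed algorithm would run in $\Ot(m^{2-\varepsilon})$ time. \qed
\end{proof}

\subsection{Chaining computes $(\min,+)$-products}

\begin{proposition}\label{prop:minplus}
Suppose that all values $C[x]$ can be computed in time $k^{O(1)}(|V|+|E|)+\Ot(k^{1-\varepsilon}N)$. Then the $(\min,+)$-product of a $q\times k$ matrix $A$ and a $k\times k$ matrix $B$, with entries in $[0..L]$, can be computed in time $\Ot(k^{O(1)}L+qk^{2-\varepsilon})$.
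\end{proposition}
\begin{proof}
Take $k$ left paths with nodes $(i,0),\dots,(i,L)$ and $k$ right paths with nodes $(j,0)',\dots,(j,2L)'$. Add an edge from $(i,z)$ to $(j,z+B_{ij})'$ for all $i,j,z$. This DAG has width at most $2k$ and size $O(k^2L)$. In it, $(i,z)$ reaches $(j,\theta)'$ if and only if $z+B_{ij}\le\theta$.

Given thresholds $\theta_{rj}\in[0..2L]$, create a read of length two for each row $r$. Anchor its first position to the nodes $(i,A_{ri})$ and its second position to the nodes $(j,\theta_{rj})'$. There are $2qk$ anchors in total. The anchor of read $r$ at $(j,\theta_{rj})'$ has value $C=2$ exactly when $\min_i(A_{ri}+B_{ij})\le\theta_{rj}$. A simultaneous binary search on all thresholds therefore finds the product with $O(\log L)$ calls. \qed
\end{proof}

\end{document}
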